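\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{define}{Definition}
\newcommand{\sh}{\mathfrak{s}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{Efficient Nested Pseudo-GMM Estimation\\ of Demand in Linear Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nested pseudo-GMM estimator of Aguirregabiria, Liu, and Luo (2026) obtains a closed-form inversion of the BLP demand system at the price of asymptotic efficiency. We show that this price need not be paid. Tracking the slopes of the outside-option probabilities along with their levels gives an algorithm whose steps are all in closed form and whose output is the GMM estimator itself. We prove that it converges to the global optimum, at a geometric rate governed only by the tails of tastes and characteristics. It is efficient whenever the number $JT$ of products times markets diverges. With bounded characteristics and $N$ Monte Carlo draws per market, efficiency is preserved if $N$ grows faster than both $J$ and $\sqrt{JT}$, and both conditions are sharp. The known requirement for one market was of order $J^2$. With normal tastes and $T$ at most polynomial in $J$, an efficient estimate can be computed in $O(JT)$ operations, which is the cost of reading the data.

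\medskip
\noindent\textbf{Keywords:} Random Coefficients Logit; Market Share Inversion; Asymptotic Efficiency; Simulation Error; Many Products.

\medskip
\noindent\textbf{JEL codes:} C13, C25, C61, C63, L11.
\end{abstract}

\section{Introduction}

The random coefficients logit model of Berry, Levinsohn, and Pakes (1995) (hereafter BLP) is now estimated on data with thousands of products per market. At this scale, most of the work in GMM estimation goes into recovering mean utilities from market shares. The original nested fixed-point algorithm repeats this inversion at each trial parameter. The constrained optimization approach of Dub\'e, Fox, and Su (2012) and the approximate BLP (ABLP) method of Lee and Seo (2015) avoid the repetition, but they work with a $J\times J$ Jacobian in every market.

Aguirregabiria, Liu, and Luo (2026) (hereafter ALL) adapt the nested pseudo-likelihood idea of Aguirregabiria and Mira (2002, 2007) to this problem. They observe that the inversion has a closed form, product by product, once each consumer's probability of choosing the outside option is held fixed. Their main theorem states that the resulting nested pseudo-GMM (NP-GMM) estimator is consistent and asymptotically normal as $JT\to\infty$. The theorem has three limitations. The estimator is less efficient than GMM. The algorithm is not shown to converge. And the $N$ simulated consumers are treated as the population, so the theorem does not say how large $N$ must be.

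We remove these limitations with an \textit{efficient NP-GMM} (E-NP-GMM) method. It carries the derivatives of the outside-option probabilities as a second set of incidental parameters. One iteration consists of a closed-form pass over the data, which we call a \textit{sweep}, and a linear instrumental variables regression. There is no inner optimization and no linear system of order $J$.

First, the method returns the GMM estimator exactly. We prove a finite-sample theorem: after a grid initialization, the iterates converge geometrically to the global minimizer of the GMM criterion. The constants do not involve the number of products, the number of markets, or the market shares. Efficiency follows along any sequence with $JT\to\infty$. The outside share may vanish, and characteristics and tastes may be unbounded. The isolated fixed point and curvature conditions of ALL are not needed.

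Second, we determine how many simulation draws are required. With bounded characteristics and $N$ independent draws per market, the estimation error has three terms, of orders $(JT)^{-1/2}$, $(NT)^{-1/2}$, and $N^{-1}$. The expansion places no restriction on $J$ relative to $N$. In a single market, the estimator is consistent as soon as $J$ and $N$ diverge, and it is efficient if $N/J\to\infty$. For the logit family, Berry, Linton, and Pakes (2004) require $J\ln J/N\to0$ for consistency and $J^2/N$ bounded for asymptotic normality. (They also allow for sampling error in shares, which we do not.)

Third, we show that efficiency is attainable in linear time. By the second result, Monte Carlo integration makes the cost of an efficient estimator at least quadratic in $J$. With normal tastes, a suitable quadrature rule brings the cost down to $JT$ times a slowly growing factor. If $T$ is at most polynomial in $J$, compressing each market first removes that factor.

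Our paper relates to several lines of work. Efficient sequential estimators are known. ABLP is one, Dearing and Blevins (2025) construct one for dynamic games, and Fukasawa (2026) gives a general theory, with near-quadratic local convergence, a line-search safeguard, and a Jacobian-free implementation. These methods solve linear systems in the incidental parameters at each iteration. To our knowledge, they come with no bound on total work as $J$ grows. Freyberger (2015) and Hong, Li, and Li (2021) analyze simulation error with many markets and a fixed number of products. Our expansion extends Freyberger's bias and variance terms for simulation to an unrestricted number of products.

We also borrow from the literature on matrix scaling. The level part of our sweep is the mapping of Fukasawa (2024), who cautions that it need not be a contraction. In the norm we use, it always is. It is Sinkhorn's iteration, whose link to demand inversion appears in Bonnet et al.\ (2022) and Qu et al.\ (2023). Franklin and Lorenz (1989) prove contraction for bounded kernels. Chizat, Delalande, and Va\v{s}kevi\v{c}ius (2024) and Chiarini et al.\ (2024) obtain better rates under log-concavity, and Lemma \ref{lem:mix}(b) is in their spirit. Iterating derivatives together with levels is the piggyback idea of Griewank and Faure (2003), studied for Sinkhorn's iteration by Pauwels and Vaiter (2023). Rigollet and Stromme (2025) give dimension-free sampling rates in entropic optimal transport. The quadrature argument follows Trefethen and Weideman (2014), and the compression step is the recombination of Litterer and Lyons (2012).

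Section \ref{sec:model} sets out the model, the estimator, and our results. Section \ref{sec:example} solves an example in which our conditions on $N$ are necessary and the NP-GMM iteration is unstable. Section \ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Model, estimators, and algorithms}\label{sec:model}

\subsection{BLP model and the GMM estimator}

There are $T$ markets, each with products $j=1,\dots,J$ and an outside option $j=0$. Let $n=JT$. A consumer's type $\omega=(\nu,d)$ consists of taste shocks and demographics, and has distribution $F_t$ in market $t$. Type $\omega$ chooses $j$ with probability
\begin{equation}
p_{jt}(\omega)=\frac{\exp\{\delta_{jt}+\sigma'b_{jt}(\omega)\}}{\sum_{l=0}^J\exp\{\delta_{lt}+\sigma'b_{lt}(\omega)\}},\qquad \delta_{0t}=0,\quad b_{0t}=0 .
\end{equation}
The mean utility is $\delta_{jt}=x_{jt}'\beta+\xi_{jt}$, with $x_{jt}\in\mathbb R^K$. For each characteristic with a random coefficient, $b_{jt}(\omega)$ contains the characteristic times its own taste shock and the characteristic times $d$. Thus $|b_{jt}(\omega)|\le|x_{jt}||\omega|$, where $|\cdot|$ is the Euclidean norm. The parameter $\theta=(\beta,\sigma)$ lies in $\Theta=\mathbb R^K\times\Sigma$, where $\Sigma\subset\mathbb R^{K_\sigma}$ is a compact box. Its true value is $\theta_0$.

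Predicted shares are $\sh_{jt}(\delta_t,\sigma)=\int p_{jt}\,dF_t$. The distribution $F_t$ may be continuous, or it may be a list of $N$ draws as in ALL. Observed shares $s_{0t},\dots,s_{Jt}$ are positive and sum to one. For each $\sigma$, there is a unique $\delta_t^*(\sigma)$ that reproduces them (Berry, 1994). Given instruments $z_{jt}$ and a positive definite matrix $W$, the GMM estimator minimizes
\begin{equation}
G(\theta)=m(\theta)'Wm(\theta),\qquad m(\theta)=\frac1n\sum_{j,t}z_{jt}\big[\delta^*_{jt}(\sigma)-x_{jt}'\beta\big].
\end{equation}

\subsection{The NP-GMM estimator}

Let $\lambda_t(\omega)=p_{0t}(\omega)$ be the outside-option probability, and define
\begin{equation}
h_{jt}(\lambda_t,\sigma)=\ln\int\lambda_t(\omega)\,e^{\sigma'b_{jt}(\omega)}\,dF_t(\omega),\qquad j=0,\dots,J.
\end{equation}
ALL start from the identity $\delta_{jt}=\ln s_{jt}-h_{jt}(\lambda_t,\sigma)$. They substitute it into the criterion, minimize over $\theta$ with $\lambda$ fixed, update $\delta$ by a Newton step, and then recompute $\lambda$.

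At a fixed point, their estimator solves $\tilde D'Wm(\theta)=0$, where $\tilde D$ is the Jacobian of the moments with $\lambda$ held fixed. GMM uses the Jacobian $\nabla m$ instead. The loss of efficiency comes from omitting the response of $\lambda$ to $\sigma$.

\subsection{Our E-NP-GMM estimator}

\subsubsection{A closed form for levels and slopes}

The omitted response also has a closed form. We drop the market index. Let $\Delta_j\in\mathbb R^{K_\sigma}$ be a guess for $\partial\delta^*_j/\partial\sigma$. Given $(\delta,\Delta,\sigma)$, a \textbf{sweep} first computes, consumer by consumer,
\begin{equation}\label{eq:sweep1}
\lambda(\omega)=p_0(\omega),\qquad \gamma(\omega)=-\sum_{l=1}^Jp_l(\omega)\big[\Delta_l+b_l(\omega)\big].
\end{equation}
Here $\gamma$ is the implied slope of $\ln\lambda$. The sweep then computes, product by product,
\begin{equation}\label{eq:sweep2}
\tilde\delta_j=\ln(s_j/s_0)-h_j(\lambda,\sigma)+h_0(\lambda,\sigma),\qquad
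\tilde\Delta_j=-\E_j[b_j+\gamma]+\E_0[\gamma],
\end{equation}
where $\E_j$ averages over types with weights proportional to $\lambda e^{\sigma'b_j}\,dF$. If each $F_t$ has $N$ support points, a sweep of all markets takes $O(JNT)$ operations. This is the order of one evaluation of ALL's criterion and gradient.

A sweep at $\bar\sigma$ yields the pseudo-GMM criterion
\begin{equation}\label{eq:Q}
Q(\theta)=\tilde m(\theta)'W\tilde m(\theta),\qquad
\tilde m(\theta)=\frac1n\sum_{j,t}z_{jt}\big[\tilde\delta_{jt}+\tilde\Delta_{jt}'(\sigma-\bar\sigma)-x_{jt}'\beta\big].
\end{equation}
It is a convex quadratic in $\theta$, so minimizing it is a linear GMM regression.

\begin{define}
The \textbf{E-NP-GMM estimator} is a triple $(\hat\theta,\hat\delta,\hat\Delta)$ with two properties:
\begin{itemize}
\item ENP-1. A sweep at $\hat\sigma$ leaves $(\hat\delta,\hat\Delta)$ unchanged.
\item ENP-2. $\hat\theta$ minimizes the criterion $Q$ produced by this sweep.
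\end{itemize}
Among several such triples, we select one with the lowest value of $Q$. $\quad\blacksquare$
\end{define}

\subsubsection{The equivalence of GMM and E-NP-GMM}

Let $\bar x\ge1$ be an upper bound on the $|x_{jt}|$ in the sample. Define
\begin{equation}
L=1+\max_{\Sigma}|\sigma|,\qquad r(\omega)=2L\bar x|\omega|,\qquad M_t=\int e^{2r}\,dF_t .
\end{equation}
We assume throughout that $M_t<\infty$, which is automatic with finitely many draws.

\begin{prop}\label{prop:fp}
In any sample, ENP-1 and ENP-2 hold if and only if $\hat\delta=\delta^*(\hat\sigma)$, $\hat\Delta=\nabla\delta^*(\hat\sigma)$, and $\nabla G(\hat\theta)=0$. In that case $Q(\hat\theta)=G(\hat\theta)$. Hence the E-NP-GMM estimator equals the GMM estimator whenever the latter is interior. $\quad\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{app:def}.

\subsection{Our E-NP-GMM algorithm}

The algorithm has one tuning parameter, an integer $g$.

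\begin{itemize}
\item[0.] \textbf{Initialization.} Take a grid of $O(g^{K_\sigma})$ points that comes within $1/g$ of every point of $\Sigma$. At each grid point, start from $\delta_{jt}=\ln(s_{jt}/s_{0t})$ and $\Delta=0$, and run $g$ sweeps. Evaluate the GMM criterion at the resulting $\delta$ and minimize it over $\beta$. The best grid point supplies $(\theta^0,\delta^0,\Delta^0)$.
\item[1.] \textbf{Iteration $k\ge1$.}
\begin{itemize}
\item[] Step 1. \textbf{Sweep} once from $(\delta^{k-1},\Delta^{k-1},\sigma^{k-1})$ to obtain $(\tilde\delta,\tilde\Delta)$.
\item[] Step 2. \textbf{Regress:} let $\theta^k$ minimize \eqref{eq:Q} with $\bar\sigma=\sigma^{k-1}$.
\item[] Step 3. \textbf{Update:} set $\delta^k_{jt}=\tilde\delta_{jt}+\tilde\Delta_{jt}'(\sigma^k-\sigma^{k-1})$ and $\Delta^k=\tilde\Delta$.
\end{itemize}
\end{itemize}

Its speed is determined by a Markov chain on the alternatives $0,\dots,J$. From $j$, draw a consumer who chose $j$ and let her choose again with new logit shocks. The transition matrix is
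\begin{equation}
P_{jl}(\delta,\sigma)=\frac{1}{\sh_j(\delta,\sigma)}\int p_j\,p_l\,dF_t .
\end{equation}
For $u\in\mathbb R^{J+1}$, let $\|u\|=\max_ju_j-\min_ju_j$. The \textit{mixing time} $\tau_t$ is the least integer such that $\|P^{\tau_t}u\|\le\frac12\|u\|$ for all $u$, all $\delta$, and all $\sigma\in\Sigma$. It does not depend on the observed shares. Set
\[
\tau=\max_t\tau_t,\qquad \Gamma=\max_t(\tau_t+\ln M_t).
\]
Unless we say otherwise, $C$ denotes a constant that depends only on $\Sigma$ and on the dimensions of $x$, $z$, and $\omega$. Its value may change between occurrences.

\begin{lemma}\label{lem:mix}
(a) The map $\delta_t\mapsto\tilde\delta_t$ is a contraction in $\|\cdot\|$ with modulus $1-M_t^{-3/2}$, and $\tau_t\le\lceil M_t^{3/2}\rceil$. (b) If $\nu$ is standard normal and independent of $d$, and $|d|\le\bar d$, then $\Gamma\le C\bar x^4e^{C\bar x\bar d}$. $\quad\blacksquare$
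\end{lemma}

\noindent\textit{Proof:} See Appendix \ref{app:def}.

\begin{define}
For $\Lambda\ge2$ and $\zeta\ge0$, a sample is \textbf{$(\Lambda,\zeta)$-regular} if:
\begin{itemize}
\item R-1. $\Gamma\le\Lambda$ and $\frac1n\sum_{j,t}|z_{jt}|(1+|x_{jt}|)\le\Lambda$. The eigenvalues of $W$ lie in $[1/\Lambda,\Lambda]$, and $\Sigma$ contains the ball of radius $1/\Lambda$ around $\sigma_0$.
\item R-2. $|m(\theta_0)|\le\zeta$, and $|m(\theta)|\ge|\theta-\theta_0|/\Lambda-\zeta$ for all $\theta\in\Theta$. $\quad\blacksquare$
\end{itemize}
\end{define}

\begin{prop}\label{prop:conv}
There is a constant $C$ such that the following holds in every $(\Lambda,\zeta)$-regular sample with $\zeta\le\Lambda^{-C}$.
\begin{itemize}
\item[(a)] $G$ has a unique global minimizer $\hat\theta$. With $D_n=\nabla m(\theta_0)$,
\[
\big|\hat\theta-\theta_0+(D_n'WD_n)^{-1}D_n'Wm(\theta_0)\big|\le\Lambda^C|m(\theta_0)|^2 .
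\]
\item[(b)] If $g\ge\Lambda^C$, then $|\theta^k-\hat\theta|\le\big(1-\frac1{8\tau}\big)^k$ for all $k\ge0$. $\quad\blacksquare$
\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{app:conv}.

\medskip
\noindent\textbf{Remark 1:} No lower bound on any share is imposed. By contrast, the modulus of BLP's contraction approaches one as the outside share vanishes. The term $h_0$ in \eqref{eq:sweep2} removes this dependence.

\subsection{Asymptotic properties of the E-NP-GMM estimator}

We consider any sequence of samples with $n=JT\to\infty$. Either $J$ or $T$ may stay fixed.

\begin{assumption}\label{as:gmm}
\textit{The true $\sigma_0$ is interior to $\Sigma$, and: (a) for some $c>0$, with probability approaching one, $|m(\theta)-m(\theta_0)|\ge c|\theta-\theta_0|$ for all $\theta\in\Theta$; (b) $\sqrt n\,m(\theta_0)\to_dN(0,\Omega)$, $D_n\to_pD$, and $W\to_pW_0$, with $\Omega$ and $W_0$ positive definite; (c) $\frac1n\sum_{j,t}(|z_{jt}|^3+|x_{jt}|^2)=O_p(1)$.} $\quad\blacksquare$
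\end{assumption}

These are conditions on the GMM problem alone. Part (a) combines global identification with the rank condition. It holds if $m$ and $\nabla m$ converge uniformly on compact sets, and the limit of $m$ vanishes only at $\theta_0$ and has a Jacobian of full column rank there.

\begin{assumption}\label{as:tail}
\textit{$\Gamma=O_p(n^\varepsilon)$ for every $\varepsilon>0$.} $\quad\blacksquare$
\end{assumption}

This tail condition takes the place of ALL's assumption that the criterion is bounded. By Lemma \ref{lem:mix}, it holds in each of the following cases.
\begin{itemize}
\item[(i)] Characteristics are bounded and $\sup_t\int e^{a|\omega|}dF_t<\infty$ for every $a$. Then $\Gamma=O(1)$.
\item[(ii)] Types lie in a fixed bounded set, such as a fixed list of draws, and characteristics are uniformly sub-Gaussian, so that $\bar x=O_p(\sqrt{\ln n})$.
\item[(iii)] Taste shocks are normal and independent of bounded demographics, and characteristics are uniformly sub-Gaussian.
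\item[(iv)] Taste shocks are normal, there are no demographics, and each moment of the characteristics is uniformly bounded.
\end{itemize}

Let $H=(D'W_0D)^{-1}D'W_0$.

\begin{prop}\label{prop:asy}
Let Assumptions \ref{as:gmm} and \ref{as:tail} hold, and let $g=\lceil n^\varepsilon\rceil$ for any $\varepsilon>0$. With probability approaching one, the algorithm converges to the GMM estimator $\hat\theta$. It is within $1/n$ of $\hat\theta$ after $O_p(\Gamma\ln n)$ iterations, and
\begin{equation}\label{eq:clt}
\sqrt{JT}\,(\hat\theta-\theta_0)\to_dN(0,H\Omega H').
\end{equation}
If $W_0=\Omega^{-1}$, the variance is $(D'\Omega^{-1}D)^{-1}$. If $\Gamma=O_p(1)$, any $g\to\infty$ may be used, and $O_p(\ln n)$ sweeps suffice in total. $\quad\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{app:conv}.

\medskip
The matrix $(D'\Omega^{-1}D)^{-1}$ is the smallest asymptotic variance among estimators that set linear combinations of $m$ to zero (Hansen, 1982). This class includes NP-GMM.

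\subsection{The number of simulation draws}

Suppose that shares are generated by $F_t$, but the researcher uses the empirical distribution $\hat F_t$ of $N$ draws $\omega_{it}$ from $F_t$. The draws are independent of each other, across markets, and of the data. Let $\hat\theta_N$ be the resulting estimator, and let
\[
\epsilon_n=(JT)^{-1/2}+(NT)^{-1/2}+N^{-1}.
\]

\begin{prop}\label{prop:sim}
Let Assumption \ref{as:gmm} and case (i) hold. Let $N\to\infty$ and $g\to\infty$, with $T=O(N^A)$ for some $A<\infty$ and no restriction on $J$. With probability approaching one the algorithm converges to $\hat\theta_N$, and
\begin{equation}\label{eq:exp}
\hat\theta_N-\theta_0=-H\Big[m(\theta_0)+\frac1{NT}\sum_{i,t}\Psi_t(\omega_{it})+\frac{B_n}{N}\Big]+o_p(\epsilon_n).
\end{equation}
Here $\Psi_t$ and $B_n$, defined in \eqref{eq:PsiB}, depend on the data but not on the draws. We have $\int\Psi_t\,dF_t=0$, and both $B_n$ and $V_n=\frac1T\sum_t\int\Psi_t\Psi_t'\,dF_t$ are $O_p(1)$. Moreover:
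\begin{itemize}
\item[(a)] If $N/J\to\infty$ and $N/\sqrt{JT}\to\infty$, then $\hat\theta_N$ has the limit distribution \eqref{eq:clt}.
\item[(b)] Suppose $V_n\to_pV$ and $B_n\to_pB$ for constants $V$ and $B$. If the three terms of $\epsilon_n$, each divided by $\epsilon_n$, converge to $(a_1,a_2,a_3)$, then
\[
(\hat\theta_N-\theta_0)/\epsilon_n\to_dN\big(-a_3HB,\;H(a_1^2\Omega+a_2^2V)H'\big).
\]
\item[(c)] If these limits satisfy $HVH'\ne0$ and $HB\ne0$, the two conditions in (a) are also necessary. $\quad\blacksquare$
\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{app:sim}.

\medskip
\noindent\textbf{Remark 2:} Simulation multiplies the variance by a factor of the form $1+O(J/N)$, and adding markets does not reduce this factor. In ALL's largest application, $J=2{,}900$ and $N=1{,}000$. If the draws are meant to approximate a normal distribution, the simulation term cannot be presumed negligible there.

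\subsection{Efficient estimation in linear time}

With normal tastes we can do much better than Monte Carlo integration. We count arithmetic operations, comparisons, integer parts, exponentials, and logarithms at unit cost, and we take $W$ as given.

\begin{prop}\label{prop:lin}
Let Assumption \ref{as:gmm} and case (iv) hold. Let $\hat\theta$ be the GMM estimator based on exact normal integrals. An estimator $\check\theta$ with $\check\theta-\hat\theta=o_p((JT)^{-1/2})$ can be computed, with probability approaching one,
\begin{itemize}
\item[(a)] in $JT\,(\bar x\ln n)^C$ operations, along every sequence with $JT\to\infty$;
\item[(b)] in $O(JT)$ operations, if $T=O(J^A)$ for some $A<\infty$. $\quad\blacksquare$
\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix \ref{app:lin}.

\medskip
In part (a), we run the algorithm with a trapezoidal rule in place of $F_t$. In part (b), we first replace each market by about $\sqrt J$ reweighted products. Estimation on the compressed data then costs $o(JT)$, so the single pass that reads the data dominates.

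\section{An analytical example}\label{sec:example}

\subsection{Data-generating process}

Let $J\to\infty$, and let $T$ be a multiple of three, possibly fixed. One third of the markets have each value of $a_t\in\{-1,0,1\}$. Products have $x_{jt}=(1,a_t)'$, and the random part of utility is $\sigma a_t\nu$ with $\nu$ standard normal. We set $\Sigma=[1/2,2]$, $\sigma_0=1$, and $\beta_0=0$. The $\xi_{jt}$ are i.i.d.\ on $[-1,1]$, with mean zero and variance $v>0$. The instruments are the three indicators of $a_t$. All shares, including the outside share, are of order $1/J$.

Each market behaves as if it had one inside good. We have $\delta^*_{jt}(\sigma)=\ln\{s_{jt}/(1-s_{0t})\}+\phi_t(\sigma)$, where $\phi_t$ solves
\begin{equation}\label{eq:ex}
\E\,\lambda=s_{0t},\qquad \lambda=\big(1+e^{\phi_t+\sigma a_t\nu}\big)^{-1}.
\end{equation}
As $J\to\infty$, $\lambda/s_{0t}$ converges to $Y=\exp(-\sigma a_t\nu-\sigma^2a_t^2/2)$ in every $L^q$, uniformly in $\sigma$ and $t$. Implicit differentiation then gives $\phi_t'(\sigma)\to-a_t\E[\nu Y]=\sigma a_t^2$.

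Let $\bar\delta_a(\sigma)$ be the average of $\delta^*_{jt}(\sigma)$ over markets with $a_t=a$. The GMM estimator of $\sigma$ is the root of the contrast $\mathcal C=\bar\delta_1+\bar\delta_{-1}-2\bar\delta_0$. Since $\mathcal C'(\sigma)\to2\sigma$ uniformly, Assumption \ref{as:gmm} holds. So does case (i).

\subsection{Both conditions on the number of draws are needed}

Here the formulas \eqref{eq:psichi} reduce to those for the scalar equation \eqref{eq:ex}. The first and second derivatives of $\lambda/s_{0t}$ in $\phi_t$ converge to $-Y$ and $Y$. The influence function of the simulated $\phi_t$ therefore converges to $Y-1$, and its bias coefficient to $-\frac12\Var Y$. At $\sigma=1$ and $a_t=\pm1$, $\Var Y=e-1$.

By Proposition \ref{prop:sim}(b), $\hat\sigma_N-1$ is asymptotically normal with
\[
\text{mean }\ \frac{e-1}{2N}\qquad\text{and variance }\ \frac{9v}{2JT}+\frac{3(e-1)}{2NT}.
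\]
Thus $HB\neq0$ and $HVH'\neq0$, and neither condition in Proposition \ref{prop:sim}(a) can be weakened.

\subsection{The NP-GMM iteration is unstable}

Now use exact integrals. The model is just identified, so the GMM estimate is also an NP-GMM fixed point. With $\lambda$ held fixed, the slope of the mean utility in $\sigma$ is, by Stein's identity,
\[
-\frac{a_t\,\E[\nu(1-\lambda)]}{1-s_{0t}}=-\frac{\sigma a_t^2\,\E[\lambda(1-\lambda)]}{1-s_{0t}} .
\]
The corresponding slope $\mathcal C'_{np}$ of the contrast is negative and of order $1/J$. The true slope $\mathcal C'$ tends to $2$.

Consider ALL's iteration near the fixed point, along the branch of pseudo-GMM minimizers that passes through it. To first order, their Newton step returns $\delta^*(\sigma^k)$. Linearizing their pseudo-GMM step then gives
\[
\mathcal C'_{np}\,(\sigma^k-\sigma^{k-1})+\mathcal C'\,(\sigma^{k-1}-\hat\sigma)=0 .
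\]
Each iteration multiplies a small error by $1-\mathcal C'/\mathcal C'_{np}$, which is of order $J$. The fixed point is therefore unstable, a failure known for nested pseudo-likelihood in dynamic games (Kasahara and Shimotsu, 2012). On the same data, E-NP-GMM converges at a rate that does not depend on $J$.

\section{Conclusion}\label{sec:conclusion}

Closed-form inversion and efficiency are compatible in the BLP model. Adding the slopes of the outside-option probabilities to the incidental parameters turns NP-GMM into a provably convergent algorithm for the GMM estimator. The bound on the mixing time that drives convergence also gives the exact order of the number of simulation draws, and it leads to an efficient estimator that runs in linear time.

Some questions remain. When $T$ grows faster than every power of $J$, we have not removed the extra factor in Proposition \ref{prop:lin}(a). Proposition \ref{prop:sim} assumes bounded characteristics, and all our results take shares to be observed without error. Finally, our constants are not optimized and the initial grid is exponential in $K_\sigma$. We report no timings, so the practical value of the compression step is untested.

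\appendix
\numberwithin{equation}{section}

\section{Proofs of Lemma \ref{lem:mix} and Propositions \ref{prop:fp} to \ref{prop:asy}}

\subsection{Definitions and bounds for one market}\label{app:def}

We drop the index $t$ and write $Ff=\int f\,dF$. Vectors in $\mathbb R^{J+1}$ that differ by a constant are identified, so that $\|\cdot\|$ is a norm. Coordinates refer to the representative with $u_0=0$, for which $|u_j|\le\|u\|$. For a matrix of slopes, $\|\Delta\|$ is the largest norm of its $K_\sigma$ columns. For $P$ and other linear maps, $\|\cdot\|$ is the operator norm. We write $\bar u(\omega)=\sum_lp_l(\omega)u_l$, and $\Var_p$ for the variance over alternatives under $p(\omega)$.

We have $\sigma'b_j=y_j'\omega$ for vectors $y_j$ with $|y_j|\le L\bar x$. Both $|\sigma'(b_j-b_l)|$ and $|b_j-b_l|$ are at most $r$. Let $w_j=e^{\delta_j}/\sum_le^{\delta_l}$ and $f_j=p_j/\sh_j$, so that $\E_j$ is the expectation under $f_j\,dF$. Jensen's inequality gives $Fe^{r}\le M^{1/2}$, $Fe^{-r}\ge M^{-1/2}$, and $Fe^{-2r}\ge M^{-1}$. Hence, for every $\delta$ and every $\sigma\in\Sigma$,
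\begin{equation}\label{eq:basic}
e^{-r}w_j\le p_j\le e^rw_j,\qquad M^{-1/2}w_j\le\sh_j\le M^{1/2}w_j,\qquad f_j\le M^{1/2}e^r .
\end{equation}
Define $S(\delta,\sigma)=\delta+\ln s-\ln\sh(\delta,\sigma)$. Since $\sh_j=e^{\delta_j+h_j}$, direct differentiation shows that $S_\delta=P$ and that the sweep \eqref{eq:sweep1}--\eqref{eq:sweep2} is
\begin{equation}\label{eq:S}
\tilde\delta=S(\delta,\sigma),\qquad \tilde\Delta=P(\delta,\sigma)\Delta+S_\sigma(\delta,\sigma).
\end{equation}
Because $P$ is stochastic, $\|P\|\le1$.

\subsubsection*{Proof of Lemma \ref{lem:mix}}

(a) By \eqref{eq:basic}, $P_{jl}\ge M^{-3/2}w_l$. Thus $P$ is a mixture, with weight $M^{-3/2}$, of the matrix whose rows all equal $w$ and another stochastic matrix. So $\|P\|\le1-M^{-3/2}$ for all $\delta$. Both claims follow.

(b) On $L^2(\sh)$ we have $\langle u,Pv\rangle=F(\bar u\bar v)$. Hence $P$ is self-adjoint and positive semidefinite, and $\langle u,(I-P)u\rangle=F\Var_p(u)$.

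Fix $d$, and let $\sh^d=\E_\nu\,p$. The gradient $\nabla_\nu\bar u$ is the covariance under $p$ between $u_l$ and the $\nu$-block of $y_l$. So $|\nabla_\nu\bar u|^2\le L^2\bar x^2\Var_p(u)$. The Gaussian Poincar\'e inequality, $\Var_\nu\bar u\le\E_\nu|\nabla_\nu\bar u|^2$, gives
\[
\Var_{\sh^d}(u)=\E_\nu\Var_p(u)+\Var_\nu\bar u\le(1+L^2\bar x^2)\,\E_\nu\Var_p(u).
\]
Changing $d$ changes each $p_j$ by a factor of at most $e^{C\bar x\bar d}$. Hence $\sh\le e^{C\bar x\bar d}\sh^d$ and $\Var_\sh(u)\le e^{C\bar x\bar d}\Var_{\sh^d}(u)$. Averaging over $d$ shows that $P$ has spectral gap at least $\kappa_0=e^{-C\bar x\bar d}/(1+L^2\bar x^2)$.

By \eqref{eq:basic}, $P_{jl}/\sh_l=F(f_jf_l)\le M^2$. So $P$ maps $L^2(\sh)$ to $L^\infty$ with norm at most $M^2$. Centering $u$ under $\sh$, we obtain $\|P^{k+1}u\|\le2M^2(1-\kappa_0)^k\|u\|$. Therefore $\tau\le2+\kappa_0^{-1}\ln(4M^2)$. The claim follows from $\ln M\le C(\bar x^2+\bar x\bar d)$. \hfill Q.E.D.

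\begin{lemma}\label{lem:smooth}
For $\sigma\in\Sigma$ and all $\delta,\delta'$:
\begin{itemize}
\item[(a)] The first and second derivatives of $S$ in $(\delta,\sigma)$ have norm at most $C(1+\ln M)^2$.
\item[(b)] $\|(I-P)^{-1}\|\le2\tau$, and $\|\delta-\delta'\|\le2\tau\|\ln\sh(\delta,\sigma)-\ln\sh(\delta',\sigma)\|$.
\item[(c)] $\|\delta^*(\sigma)-\ln s\|\le\ln M$, and the first two derivatives of $\delta^*$ have norm at most $C(\tau+\ln M)^C$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof.} (a) Take a direction $(u,v)$ with $\|u\|+|v|\le1$. Let $a_l=u_l+v'b_l$, whose range over $l$ is at most $1+r$. The first two derivatives of $\ln\sh_j$ in this direction are
\[
\E_j[a_j-\bar a]\qquad\text{and}\qquad \Var_j(a_j-\bar a)-\E_j\Var_p(a),
\]
where $\Var_j$ is the variance under $\E_j$. Both are bounded by $C\,\E_j(1+r)^2$. By \eqref{eq:basic}, $\E_je^r\le M^{3/2}$. Since $(1+\ln x)^2$ is concave on $x\ge1$, we get $\E_j(1+r)^2\le(1+\frac32\ln M)^2$. Mixed derivatives follow by polarization.

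(b) We have $\sum_{k\ge0}\|P^k\|\le2\tau$, which gives the first claim. By Lemma \ref{lem:mix}(a), $S$ has a unique fixed point for every vector of positive shares. So $\delta\mapsto\ln\sh$ is a bijection modulo constants, with derivative $I-P$. Its inverse has derivative of norm at most $2\tau$ everywhere, which gives the second claim.

(c) The first claim is the middle inequality in \eqref{eq:basic}. For the second, differentiate $\delta^*=S(\delta^*,\sigma)$ twice and use (a) and (b). \hfill Q.E.D.

\subsubsection*{Proof of Proposition \ref{prop:fp}}

By \eqref{eq:S}, $\tilde\delta=\delta$ if and only if $\ln s-\ln\sh$ is constant across alternatives. Both share vectors sum to one, so this means $\delta=\delta^*(\sigma)$. The equation $\Delta=P\Delta+S_\sigma$ then has the unique solution $\Delta^*(\sigma)\equiv\nabla\delta^*(\sigma)$.

Under ENP-1, $\tilde m$ is therefore the first-order Taylor polynomial of $m$ at $\hat\theta$. So $Q$ and $G$ have the same value and gradient there. Since $Q$ is convex, ENP-2 is equivalent to $\nabla G(\hat\theta)=0$. \hfill Q.E.D.

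\subsection{Convergence and asymptotic distribution}\label{app:conv}

We write $a\lesssim b$ for $a\le\Lambda^Cb$. A quantity is called \textit{small} if it is below $\Lambda^{-C}$ for a suitably large $C$. Norms of stacked vectors are maxima over markets. The proof of Proposition \ref{prop:conv} has four steps:
\begin{itemize}
\item Step 1 locates the minimizers of $G$.
\item Step 2 shows that a sweep contracts in an adapted norm.
\item Step 3 shows that the initialization is accurate.
\item Step 4 shows that the joint iteration contracts.
\end{itemize}
The argument is unchanged if markets have different numbers of products, or if a known constant vector is added to $m$ and $\tilde m$. We use this in Appendix \ref{app:lin}.

\subsubsection*{Step 1 --- The minimizers of $G$}

By Lemma \ref{lem:smooth}(c) and R-1, the first two derivatives of $m$ are $\lesssim1$. For a unit vector $v$ and $0<\eta\le1/\Lambda$, R-2 gives
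\[
\eta/\Lambda-\zeta\le|m(\theta_0+\eta v)|\le\zeta+\eta|D_nv|+\Lambda^C\eta^2 .
\]
Take $\eta=\Lambda^{-C-1}/4$. For small $\zeta$, we get $|D_nv|\ge1/(2\Lambda)$. So $\nabla m$ stays within $1/(4\Lambda)$ of $D_n$, and its singular values are at least $1/(4\Lambda)$, on a ball of radius $\Lambda^{-C}$ around $\theta_0$.

By R-2, $G$ is coercive and has a global minimizer. Fix any such minimizer $\hat\theta$. Then $|m(\hat\theta)|\le\Lambda|m(\theta_0)|$, and R-2 gives $|\hat\theta-\theta_0|\lesssim\zeta$. Thus $\hat\theta$ is interior and lies in the ball above, so that
\[
|\hat\theta-\theta_0|\le4\Lambda|m(\hat\theta)-m(\theta_0)|\lesssim|m(\theta_0)| .
\]
Expanding $\nabla m(\hat\theta)'Wm(\hat\theta)=0$ around $\theta_0$ now gives the inequality in (a).

\subsubsection*{Step 2 --- An adapted norm}

Fix $\bar\sigma\in\Sigma$. In each market, let $\bar P=P(\delta^*(\bar\sigma),\bar\sigma)$ and $\|u\|_*=\sum_{i\ge0}\|\bar P^iu\|$. With $\kappa=1/(4\tau)$,
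\[
\|u\|\le\|u\|_*\le2\tau\|u\|,\qquad \|\bar Pu\|_*=\|u\|_*-\|u\|\le(1-2\kappa)\|u\|_* .
\]
Define the errors $e_\delta=\|\delta-\delta^*(\sigma)\|_*$ and $e_\Delta=\|\Delta-\Delta^*(\sigma)\|_*$. Suppose $e_\delta$ and $|\sigma-\bar\sigma|$ are small. By Lemma \ref{lem:smooth}(a,c), $\|P(\cdot,\sigma)\|_*\le1-\kappa$ on the segment from $\delta$ to $\delta^*(\sigma)$. Also,
\[
\tilde\Delta-\Delta^*=P(\delta,\sigma)(\Delta-\Delta^*)+[P(\delta,\sigma)-P(\delta^*,\sigma)]\Delta^*+S_\sigma(\delta,\sigma)-S_\sigma(\delta^*,\sigma).
\]
The errors after one sweep therefore satisfy
\begin{equation}\label{eq:one}
\tilde e_\delta\le(1-\kappa)e_\delta,\qquad \tilde e_\Delta\le(1-\kappa)e_\Delta+\Lambda^Ce_\delta .
\end{equation}

\subsubsection*{Step 3 --- The initialization}

Fix a grid point $\sigma=\bar\sigma$. The map $S$ is nonexpansive in $\|\cdot\|$. Choose a small $\eta=\Lambda^{-C}$. Within distance $\eta$ of $\delta^*$, the derivative of the iterate $S^\tau$ is a product of $\tau$ stochastic matrices, each within $1/(4\tau)$ of $\bar P$. Its norm is thus at most $3/4$.

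If $\|\delta-\delta^*\|>\eta$, let $\delta'$ be the point between $\delta$ and $\delta^*$ at distance $\eta$ from $\delta^*$. Then
\[
\|S^\tau\delta-\delta^*\|\le\|\delta-\delta'\|+\tfrac34\eta=\|\delta-\delta^*\|-\tfrac14\eta .
\]
The initial error is at most $\Lambda$, by Lemma \ref{lem:smooth}(c). So \eqref{eq:one} applies after some $k_0\lesssim1$ sweeps. At that point $e_\Delta\lesssim1$, because each sweep raises $\|\Delta\|$ by at most $\|S_\sigma\|$. After $k$ further sweeps, $e_\delta+e_\Delta\lesssim(1+k)(1-\kappa)^k$. For $g\ge\Lambda^C$, both errors are at most $1/g$ after $g$ sweeps.

At the grid point nearest to $\sigma_0$, with $\beta=\beta_0$, the computed moments are $\lesssim\zeta+1/g$. The selected point does at least as well, so $|m(\theta^0)|\lesssim\zeta+1/g$. By R-2 and Step 1, $|\theta^0-\hat\theta|\lesssim\zeta+1/g$.

\subsubsection*{Step 4 --- The joint iteration}

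Take $\bar\sigma=\hat\sigma$ in Step 2. Let $e_\theta=|\theta-\hat\theta|$ and $\bar e=e_\delta+e_\theta+e_\Delta$, and suppose $\bar e$ is small. A superscript $+$ marks the next iterate. The function $\tilde m$ is affine, with Jacobian $\tilde D$, so
\[
\theta^+-\hat\theta=-(\tilde D'W\tilde D)^{-1}\tilde D'W\tilde m(\hat\theta).
\]
By \eqref{eq:one} and Taylor's theorem,
\[
|\tilde D-\nabla m(\hat\theta)|\lesssim\bar e,\qquad|\tilde m(\hat\theta)-m(\hat\theta)|\lesssim e_\delta+\bar e^2 .
\]
The first bound and Step 1 show that the inverse above exists and has norm $\lesssim1$. Since $\nabla m(\hat\theta)'Wm(\hat\theta)=0$ and $|m(\hat\theta)|\lesssim\zeta$, we obtain $e_\theta^+\lesssim e_\delta+\bar e(\bar e+\zeta)$. In particular $\sigma^+\in\Sigma$.

Let $\ell=|\sigma^+-\sigma|\le e_\theta+e_\theta^+$. The update in Step 3 of the algorithm gives $e_\delta^+\le\tilde e_\delta+\Lambda^C(\tilde e_\Delta\ell+\ell^2)$ and $e_\Delta^+\le\tilde e_\Delta+\Lambda^C\ell$. Collecting terms, for some $\Lambda_1=\Lambda^C$,
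\begin{align*}
e_\delta^+&\le(1-\kappa)e_\delta+\Lambda_1\bar e^2,\\
e_\theta^+&\le\Lambda_1e_\delta+\Lambda_1\bar e(\bar e+\zeta),\\
e_\Delta^+&\le(1-\kappa)e_\Delta+\Lambda_1(e_\delta+e_\theta)+\Lambda_1\bar e(\bar e+\zeta).
\end{align*}
The linear part of this system is triangular. Set $\eta=\kappa/(8\Lambda_1)$ and $U=e_\delta+\eta e_\theta+\eta^2e_\Delta$. Then $\bar e\le U/\eta^2$, and
\[
U^+\le\big[1-\tfrac34\kappa+3\Lambda_1\eta^{-2}(\bar e+\zeta)\big]U\le(1-\kappa/2)\,U
\]
whenever $U$ and $\zeta$ are small. By Step 3, the initial value of $U$ is $\lesssim\zeta+1/g$. It is therefore small, and at most $\eta$, once the constant in the proposition is large enough. Induction gives $e_\theta\le U/\eta\le(1-\kappa/2)^k$, which is (b).

The same sequence $\theta^k$ converges to every global minimizer. Hence the minimizer is unique. \hfill Q.E.D.

\medskip
The next lemma transfers this result to approximate moment functions.

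\begin{lemma}\label{lem:transfer}
Let Assumption \ref{as:gmm} hold. Let $\check m$ be the moment function of a second sample, with $\sup_\Theta|\check m-m|\le\epsilon$. Suppose that, with probability approaching one, both samples satisfy R-1 with a common $\Lambda\ge1/c$. Suppose also that $\Lambda^C(\epsilon+n^{-1/2})\to_p0$ for every $C$. Then Proposition \ref{prop:conv} applies to the second sample with probability approaching one, and its minimizer satisfies
\[
\check\theta-\theta_0=-(H+o_p(1))\,\check m(\theta_0).
\]
\end{lemma}

\noindent\textit{Proof.} Condition R-2 holds for $\check m$ with $\zeta=|m(\theta_0)|+\epsilon$. The difference $\check m-m$ is bounded by $\epsilon$ and has second derivatives $\lesssim1$. A Taylor expansion with step $\sqrt\epsilon$ gives $|\nabla\check m(\theta_0)-D_n|\lesssim\sqrt\epsilon$. So $\nabla\check m(\theta_0)\to_pD$, which has full column rank by Assumption \ref{as:gmm}(a). Now apply Proposition \ref{prop:conv}(a). \hfill Q.E.D.

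\subsubsection*{Proof of Proposition \ref{prop:asy}}

Apply Lemma \ref{lem:transfer} with $\check m=m$ and $\Lambda=\Gamma+O_p(1)$. This gives \eqref{eq:clt}. The iteration count follows from Proposition \ref{prop:conv}(b). The initialization uses $O(g^{K_\sigma+1})$ sweeps. When $\Gamma=O_p(1)$, take $g=\lceil(\ln n)^{1/(K_\sigma+1)}\rceil$. \hfill Q.E.D.

\section{Proof of Proposition \ref{prop:sim}}\label{app:sim}

We condition on the data. Constants may now also depend on the bounds in case (i). We write $X=O_L(a)$ if every conditional moment of $|X|/a$ is bounded uniformly in $J$, $N$, $t$, $\sigma$, and the data. By H\"older's inequality, such orders multiply.

We use the Marcinkiewicz--Zygmund inequality: for $q\ge2$, the $L^q$ norm of $(\hat F-F)X$ is at most $C_qN^{-1/2}(F|X|^q)^{1/q}$. Hats denote objects computed under $\hat F$. In particular $\hat M=O_L(1)$, and so $\hat\tau=O_L(1)$ by Lemma \ref{lem:mix}(a).

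\subsubsection*{Step 1 --- A bound that is uniform over products}

Fix a market and $\sigma$, and evaluate $p$, $w$, $f$, and $P$ at $\delta^*(\sigma)$. Write $p_j=w_j\rho\,e^{y_j'\omega}$, where $\rho(\omega)=1/\sum_lw_le^{y_l'\omega}\le e^r$. With $a=3L\bar x$, define
\[
Z=\max_{k=1,2,3}\ \sup_{|y|\le a}\big|(\hat F-F)(\rho^ke^{y'\omega})\big| .
\]
Expand $e^{y'\omega}=\sum_\alpha y^\alpha\omega^\alpha/\alpha!$ over multi-indices $\alpha$. We have $a^{|\alpha|}|\omega^\alpha|/\alpha!\le2^{-|\alpha|}\exp(2a\sum_i|\omega_i|)$. Applying the Marcinkiewicz--Zygmund inequality term by term and summing gives $Z=O_L(N^{-1/2})$.

Let $f'$ and $f''$ be the derivatives of $u\mapsto p(\omega;\delta^*+u)/s$ at $u=0$, with the division taken coordinate by coordinate:
\[
f_j'[u]=f_j\,(u_j-\bar u),\qquad f_j''[u,u]=f_j\,\{(u_j-\bar u)^2-\Var_p(u)\}.
\]
Then $Ff=1$ and $Ff'=I-P$. The functions $f_j$, $f_j'$, and $f_j''$ are combinations of $f_j$, $f_jp_l$, and $f_jp_lp_{l'}$, summed over $l$ and $l'$. Since $w_j/s_j\le M^{1/2}$ and $\sum_lw_l=1$, we obtain
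\begin{equation}\label{eq:emp}
\max_j|(\hat F-F)f_j|+\|(\hat F-F)f'\|+\|(\hat F-F)f''\|\le CZ=O_L(N^{-1/2}).
\end{equation}

\subsubsection*{Step 2 --- Expansion of the simulated inversion}

Let $u=\hat\delta^*(\sigma)-\delta^*(\sigma)$. Lemma \ref{lem:smooth}(b), applied under $\hat F$, gives $\|u\|\le2\hat\tau\|\ln\hat Ff\|$. By \eqref{eq:basic}, $\hat Ff_j\ge(M\hat M)^{-1/2}$. Together with \eqref{eq:emp}, this gives
\begin{equation}\label{eq:u}
\|u\|=O_L(N^{-1/2}).
\end{equation}
Lemma \ref{lem:smooth}(c) also gives $e^{\|u\|}\le M\hat M$.

Expand the equation $\hat Fp(\delta^*+u)/s=1$ to second order. Its $j$th remainder is at most $C\|u\|^3e^{\|u\|}\hat Ff_j$. Using \eqref{eq:emp}, we get
\[
0=(\hat F-F)f+(I-P)u+(\hat F-F)f'[u]+\tfrac12(Ff'')[u,u]+O_L(N^{-3/2}).
\]
Define, modulo constants,
\begin{equation}\label{eq:psichi}
\psi(\omega)=-(I-P)^{-1}f(\omega),\qquad
\chi=-(I-P)^{-1}F\big\{f'[\psi]+\tfrac12(Ff'')[\psi,\psi]\big\}.
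\end{equation}
Then $F\psi=0$, $\|\psi\|\le2\tau M^{1/2}e^r$, and $\|\chi\|\le C$. The expansion first gives $u=\hat F\psi+O_L(1/N)$. Substituting this back gives
\[
u=\hat F\psi+u^{(2)}+O_L(N^{-3/2}),
\]
where
\[
u^{(2)}=-(I-P)^{-1}\big\{((\hat F-F)f')[\hat F\psi]+\tfrac12(Ff'')[\hat F\psi,\hat F\psi]\big\}.
\]
We have $u^{(2)}=O_L(1/N)$. Since the draws are independent and $F\psi=0$, its conditional mean is exactly $\chi/N$.

\subsubsection*{Step 3 --- Aggregation over markets}

At $\sigma=\sigma_0$, define
\begin{equation}\label{eq:PsiB}
\Psi_t(\omega)=\frac1J\sum_jz_{jt}\psi_{jt}(\omega),\qquad B_n=\frac1n\sum_{j,t}z_{jt}\chi_{jt}.
\end{equation}
Let $\bar z_t=\frac1J\sum_j|z_{jt}|$. Then $\frac1T\sum_t\bar z_t^3=O_p(1)$ by Assumption \ref{as:gmm}(c), and so $V_n$ and $B_n$ are $O_p(1)$. Let $\hat m$ be the simulated moment function. The terms $u_t^{(2)}-\chi_t/N$ are conditionally independent across markets and have mean zero. Hence
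\[
\hat m(\theta_0)=m(\theta_0)+\frac1{NT}\sum_{i,t}\Psi_t(\omega_{it})+\frac{B_n}N+O_p\big(N^{-1}T^{-1/2}+N^{-3/2}\big).
\]
The last term is $o_p(\epsilon_n)$.

Next, $\Pr(\max_t(\hat M_t-M_t)>1)\le C_qTN^{-q/2}$, which tends to zero for $q>2A$. So both samples satisfy R-1 with $\Lambda=O_p(1)$. The difference $\hat m-m$ depends only on $\sigma$. It is $o_p(1)$ at each $\sigma$ by \eqref{eq:u}, and its Lipschitz constant is $O_p(1)$. It is therefore $o_p(1)$ uniformly. Lemma \ref{lem:transfer} now gives convergence of the algorithm and \eqref{eq:exp}. Part (a) follows at once.

For (b), the conditional Lyapunov ratio of $(NT)^{-1/2}\sum_{i,t}\Psi_t(\omega_{it})$ is at most $C(NT)^{-1/2}\frac1T\sum_t\bar z_t^3\to_p0$. The conditional characteristic function of this sum thus converges in probability to that of $N(0,V)$. So the sum converges jointly with $\sqrt n\,m(\theta_0)$, and the two limits are independent.

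For (c), suppose $\hat\theta_N$ has the limit \eqref{eq:clt}. Along any subsequence as in (b), $(\hat\theta_N-\theta_0)/\epsilon_n$ then converges to $N(0,a_1^2H\Omega H')$. This forces $a_2=a_3=0$. Every subsequence has a further subsequence as in (b), so the two conditions in (a) hold. \hfill Q.E.D.

\section{Proof of Proposition \ref{prop:lin}}\label{app:lin}

In case (iv), $\bar x=O_p(n^\varepsilon)$ for every $\varepsilon>0$. We take $\Lambda=(\bar x\ln n)^C$. All statements hold with probability approaching one. For notation, let all $K$ characteristics have random coefficients, and let $\varphi$ be the standard normal density on $\mathbb R^K$.

\subsubsection*{Step 1 --- The quadrature rule}

Set $\eta=1/(L\bar x\ln n)$ and $R=C(\bar x+\sqrt{\ln n})$. Let $\hat F$ put weights proportional to $\varphi$ on $\{\nu\in\eta\mathbb Z^K:|\nu|\le R\}$. This rule has at most $(\bar x\ln n)^C$ nodes. We claim that
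\begin{equation}\label{eq:quad}
\hat Ff=(1+O(1/n))\,Ff\qquad\text{for } f\in\{p_j,\ p_jp_l\},
\end{equation}
uniformly over $\delta$, $\sigma\in\Sigma$, and all markets whose characteristics are bounded by $\bar x$. The argument below also covers $f=1$, which handles the normalization of the weights.

If $|v|\le1/(L\bar x)$, then $|y_l'v|\le1$ for all $l$. The real part of the logit denominator at $\nu+iv$ is then at least $\cos1>1/2$ times its value at $\nu$. So $f\varphi$ is analytic in this strip, and $|(f\varphi)(\nu+iv)|\le8(f\varphi)(\nu)$. Shifting the contour bounds its Fourier transform at frequency $\upsilon$ by $8e^{-|\upsilon|/(L\bar x)}Ff$. The Poisson summation formula gives
\[
\Big|\eta^K\sum_{\nu\in\eta\mathbb Z^K}(f\varphi)(\nu)-Ff\Big|\le8\,Ff\sum_{k\in\mathbb Z^K\setminus\{0\}}n^{-2\pi|k|}\le\frac Cn\,Ff .
\]
Next, $|\nabla\ln f|\le4L\bar x$. Hence $f(\nu)\le f(0)e^{4L\bar x|\nu|}$ and $Ff\ge f(0)e^{-4L\bar x\sqrt K}$. For $R\ge16L\bar x$, the nodes with $|\nu|>R$ contribute at most $Cf(0)e^{-R^2/8}$. By the choice of $R$, this is at most $C\,Ff/n$. This proves \eqref{eq:quad}.

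\subsubsection*{Step 2 --- Proof of (a)}

By \eqref{eq:quad}, $\|\hat P-P\|=O(1/n)$. Since $\tau\le C\bar x^4$ by Lemma \ref{lem:mix}(b), we get $\|\hat P^\tau\|\le0.7$, and so $\hat\tau\le2\tau$. Also $\ln\hat M\le4L\bar xR$. Thus R-1 holds under $\hat F$.

Lemma \ref{lem:smooth}(b) and \eqref{eq:quad} give $\|\hat\delta^*-\delta^*\|\lesssim1/n$. The moment function $\hat m$ under $\hat F$ therefore satisfies $\sup_\Theta|\hat m-m|\lesssim1/n$. By Lemma \ref{lem:transfer}, its minimizer differs from $\hat\theta$ by $o_p(n^{-1/2})$. With $g=\lceil\Lambda^C\rceil$, Proposition \ref{prop:conv} reaches that minimizer to within $1/n$ in $(\bar x\ln n)^C$ sweeps. Each sweep costs $n(\bar x\ln n)^C$ operations.

\subsubsection*{Step 3 --- Compressing a market}

Now let $T=O(J^A)$. Constants may depend on $A$, and $\Lambda$ and $R$ grow more slowly than every power of $J$. Cover $[-\bar x,\bar x]^K$ with cubes of side $\eta_1=J^{-1/(2K)}$. There are $\lesssim\sqrt J$ cubes. Fix an integer $\varrho>4K(1+A)$, so that $(R\eta_1)^\varrho\le1/n$.

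Let $v_j$ be the vector obtained by multiplying each entry of $(s_j,z_j,|z_j|)$ by each monomial in $x_j$ of degree less than $\varrho$. Its dimension is a constant. In each cube of each market, we find weights $\alpha_j\ge0$, at most $\dim v_j$ of them nonzero, such that
\begin{equation}\label{eq:cara}
\sum_j\alpha_jv_j=\sum_jv_j .
\end{equation}
To do so, add the products one at a time with weight one. Whenever more than $\dim v_j$ weights are positive, the corresponding vectors are linearly dependent. Move the weights along a dependence until one of them reaches zero. This takes $O(1)$ operations per product.

The compressed market consists of the products with $\alpha_j>0$, with shares $\alpha_js_j$ and instruments $\alpha_jz_j$. By \eqref{eq:cara}, it has the same outside share and the same total $\sum_j\alpha_j|z_j|=\sum_j|z_j|$. The bounds in Step 2 hold for any market with characteristics bounded by $\bar x$. So the compressed sample satisfies R-1 under $\hat F$.

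\subsubsection*{Step 4 --- Proof of (b)}

Fix $\sigma$, and let $\mu(x,\nu)$ be the random part of utility at characteristics $x$. Let $\lambda^c$ be the outside-option probability when the compressed market is inverted under $\hat F$. Define $h(x)=\ln\hat F[\lambda^ce^{\mu(x,\nu)}]$. The compressed mean utilities are $\ln(\alpha_js_j)-h(x_j)$. Hence
\begin{equation}\label{eq:mc}
\check m(\theta)=\frac1n\sum_{j,t}z_{jt}\ln s_{jt}-\frac1n\sum_{j,t}\alpha_{jt}z_{jt}\big[h_t(x_{jt})+x_{jt}'\beta\big]
\end{equation}
is the moment function of the compressed sample plus a constant, which we compute once.

The derivatives of $h$ are cumulants of a vector bounded by $LR$. Those of order $i\le\varrho$ are thus at most $CR^i$. At every node $\nu$, the function $E(x)=e^{\mu(x,\nu)-h(x)}$ has derivatives of order $\varrho$ bounded by $CR^\varrho E(x)$. It varies by at most a constant factor within a cube. Expand $E$ and $h$ in each cube to degree $\varrho-1$. By \eqref{eq:cara}, the polynomial parts cancel, which leaves
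\begin{equation}\label{eq:match}
\sum_js_jE(x_j)=(1+O(1/n))\sum_j\alpha_js_jE(x_j),\qquad
\Big|\sum_j(1-\alpha_j)z_jh(x_j)\Big|\le\frac Cn\sum_j|z_j| .
\end{equation}

In the original market, set $\delta'_j=\ln s_j-h(x_j)$ for $j\ge1$. The outside-option probability at $\delta'$ is $1/(1+\sum_js_jE(x_j))$, whereas $\lambda^c=1/(1+\sum_j\alpha_js_jE(x_j))$. By \eqref{eq:match}, their ratio is $1+O(1/n)$ at every node. So $\hat\sh_j(\delta',\sigma)=(1+O(1/n))s_j$ for all $j\ge0$. Lemma \ref{lem:smooth}(b) gives $\|\delta'-\hat\delta^*(\sigma)\|\lesssim1/n$.

Equation \eqref{eq:cara} also gives $\sum_j\alpha_jz_jx_j'=\sum_jz_jx_j'$. Combining this with \eqref{eq:mc} and \eqref{eq:match} yields $\sup_\Theta|\check m-\hat m|\lesssim1/n$. By Step 2 and Lemma \ref{lem:transfer}, the minimizer for the compressed sample differs from $\hat\theta$ by $o_p(n^{-1/2})$.

Compression takes $O(JT)$ operations. Running the algorithm on the compressed sample takes $T\sqrt J\,(\bar x\ln n)^C=o(JT)$ operations. \hfill Q.E.D.

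\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aguirregabiria, V., H. Liu, and Y. Luo (2026): ``Nested Pseudo-GMM Estimation of Demand for Differentiated Products,'' arXiv:2602.05137.

Aguirregabiria, V., and P. Mira (2002): ``Swapping the Nested Fixed Point Algorithm: A Class of Estimators for Discrete Markov Decision Models,'' \textit{Econometrica}, 70.

Aguirregabiria, V., and P. Mira (2007): ``Sequential Estimation of Dynamic Discrete Games,'' \textit{Econometrica}, 75.

Berry, S. (1994): ``Estimating Discrete-Choice Models of Product Differentiation,'' \textit{RAND Journal of Economics}, 25.

Berry, S., J. Levinsohn, and A. Pakes (1995): ``Automobile Prices in Market Equilibrium,'' \textit{Econometrica}, 63.

Berry, S., O. Linton, and A. Pakes (2004): ``Limit Theorems for Estimating the Parameters of Differentiated Product Demand Systems,'' \textit{Review of Economic Studies}, 71.

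Bonnet, O., A. Galichon, Y.-W. Hsieh, K. O'Hara, and M. Shum (2022): ``Yogurts Choose Consumers? Estimation of Random-Utility Models via Two-Sided Matching,'' \textit{Review of Economic Studies}, 89.

Chiarini, A., G. Conforti, G. Greco, and L. Tamanini (2024): ``A Semiconcavity Approach to Stability of Entropic Plans and Exponential Convergence of Sinkhorn's Algorithm,'' arXiv:2412.09235.

Chizat, L., A. Delalande, and T. Va\v{s}kevi\v{c}ius (2024): ``Sharper Exponential Convergence Rates for Sinkhorn's Algorithm in Continuous Settings,'' arXiv preprint.

Dearing, A., and J. Blevins (2025): ``Efficient and Convergent Sequential Pseudo-Likelihood Estimation of Dynamic Discrete Games,'' \textit{Review of Economic Studies}, 92.

Dub\'e, J.-P., J. Fox, and C.-L. Su (2012): ``Improving the Numerical Performance of Static and Dynamic Aggregate Discrete Choice Random Coefficients Demand Estimation,'' \textit{Econometrica}, 80.

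Franklin, J., and J. Lorenz (1989): ``On the Scaling of Multidimensional Matrices,'' \textit{Linear Algebra and its Applications}, 114/115.

Freyberger, J. (2015): ``Asymptotic Theory for Differentiated Products Demand Models with Many Markets,'' \textit{Journal of Econometrics}, 185.

Fukasawa, T. (2024): ``Fast and Simple Inner-Loop Algorithms of Static/Dynamic BLP Estimations,'' arXiv:2404.04494.

Fukasawa, T. (2026): ``Sequential Algorithm for Structural Estimations with Equilibrium Constraints,'' arXiv:2606.04356.

Griewank, A., and C. Faure (2003): ``Piggyback Differentiation and Optimization,'' in \textit{Large-Scale PDE-Constrained Optimization}, Springer.

Hansen, L. P. (1982): ``Large Sample Properties of Generalized Method of Moments Estimators,'' \textit{Econometrica}, 50.

Hong, H., H. Li, and J. Li (2021): ``BLP Estimation Using Laplace Transformation and Overlapping Simulation Draws,'' \textit{Journal of Econometrics}, 222.

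Kasahara, H., and K. Shimotsu (2012): ``Sequential Estimation of Structural Models with a Fixed Point Constraint,'' \textit{Econometrica}, 80.

Lee, J., and K. Seo (2015): ``A Computationally Fast Estimator for Random Coefficients Logit Demand Models Using Aggregate Data,'' \textit{RAND Journal of Economics}, 46.

Litterer, C., and T. Lyons (2012): ``High Order Recombination and an Application to Cubature on Wiener Space,'' \textit{Annals of Applied Probability}, 22.

Pauwels, E., and S. Vaiter (2023): ``The Derivatives of Sinkhorn--Knopp Converge,'' \textit{SIAM Journal on Optimization}, 33.

Qu, Z., A. Galichon, W. Gao, and J. Ugander (2023): ``On Sinkhorn's Algorithm and Choice Modeling,'' arXiv:2310.00260.

Rigollet, P., and A. Stromme (2025): ``On the Sample Complexity of Entropic Optimal Transport,'' \textit{Annals of Statistics}, 53.

Trefethen, L. N., and J. A. C. Weideman (2014): ``The Exponentially Convergent Trapezoidal Rule,'' \textit{SIAM Review}, 56.

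\endgroup

\end{document}
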